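# A SHORT PROOF OF FRISCH'S THEOREM ON INTEGER-VALUED POLYNOMIALS ON ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a domain, $A$ a torsion-free $D$-algebra that is finitely generated as a module, and $M$ a finitely generated maximal ideal of $D$ of height one and finite index. Frisch proved that every prime over $M$ in the ring of integer-valued polynomials on $A$ comes from evaluation at a point of the $M$-adic completion of $A$. We give a short, self-contained proof. It builds the point one residue class at a time and uses nothing about the completion except its definition. We also recover the full spectrum and the Krull dimension for one-dimensional Noetherian $D$, and shorten the proof of $I$-adic continuity for arbitrary ideals $I$.

## 1. Introduction

For a torsion-free algebra $A$ over a domain $D$ with quotient field $K$, consider the ring
$$\operatorname{Int}^n_D(A)=\{f\in K[x_1,\dots,x_n]\mid f(A^n)\subseteq A\},$$
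where $n\le 1$ unless $A$ is commutative. Typical choices of $A$ are matrix algebras, group rings and rings of algebraic integers.

For $A=D$ one-dimensional and Noetherian, the primes over a maximal ideal $M$ of finite index were determined by Chabert [4]; see [2, Ch. V]. Frisch [6, Thm. 4.6] extended his description to algebras. Under the hypotheses in the abstract, the primes over $M$ have finite index and are the ideals
$$P_a=\{f\mid f(a)\in P\},$$
where $a$ is a point of the completion and $P$ is a maximal ideal, lying over $M$, of the ring of values at $a$.

Her argument also simplified Chabert's, and we know of no later proof of the full statement. The ultrafilter approach of [7] concerns functions with values in $D$. Peruginelli and Werner [8, §3] have a short proof that the primes in question are maximal, for Dedekind $D$ and $n=1$, but it does not produce the point $a$.

Our proof, in Sections 2 and 3, removes three parts of the proof in [6].

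- *Non-commuting variables.* In [6, Thm. 2.2], continuity is proved by an induction in a free associative algebra. In height one it is enough to clear a denominator.
- *The theory of completions.* The proof in [6] needs compactness and finiteness properties of $\hat A$, two results from Bourbaki, and the hypothesis $MA_M\cap A=MA$, in order to work in $\hat A$ and then return to $A$ (Lemmas 3.4, 4.2 and 4.4 there). We work with residue classes of $A$ throughout.
- *The search for $P$.* In [6, Lemma 4.5], $P$ is found by prime avoidance and a computation in a finite unit group. Here it is simply the image of the given prime.

Several ideas are inherited. Lemma 2.2 and the first step in the proof of Theorem 3.1 are Lemmas 3.1 and 3.3 of [6], which build on Chabert's work; we include their short proofs. The second step is the familiar bisection argument, and it uses primality in the same way as Frisch's covering argument. Nested balls, selected by an ultrafilter, appear for valuation domains in Chen [5, §4]. Proving continuity by clearing denominators is classical for $A=D$ [2, Ch. III], and the device is applied to algebras over a discrete valuation ring in [8, §3].

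Sections 4 and 5 treat the dimension theorem and the general continuity theorem of [6]. The main proof does not depend on them.

**1.1 Notation and conventions.** The domain $D$ is not a field. The $D$-algebra $A$ is non-zero, associative, unital and torsion-free, and, except in Section 5, finitely generated as a $D$-module. Both $A$ and $K$ are regarded as subrings of $B=K\otimes_D A$. We write
$$R=\operatorname{Int}^n_D(A),$$
with $n\le1$ if $A$ is not commutative. Evaluation at any $b\in A^n$ is then a $D$-algebra homomorphism $R\to A$.

Congruences in $A^n$ are read coordinatewise. An ideal of a $D$-algebra *lies over* its inverse image in $D$.

## 2. Continuity

**2.1 Hypothesis for this section.** $M$ is a finitely generated maximal ideal of $D$ of height one.

**2.2 Lemma.** *Given $d\in D\setminus\{0\}$, we can find $k\ge1$ and $s\in D\setminus M$ with $\frac sd M^k\subseteq D$.*

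*Proof.* The only non-zero prime of $D_M$ is $MD_M$, so $M$ lies in the radical of $dD_M$. As $M$ is finitely generated, $M^k\subseteq dD_M$ for some $k$. Take for $s$ a common denominator of the elements $m/d\in D_M$, where $m$ runs through a finite generating set of $M^k$. ∎

**2.3 Lemma.** *For each $f\in R$ there is a $k$ such that, for all $j\ge0$ and $b,c\in A^n$,*
$$b\equiv c \bmod M^{k+j}A\quad\Longrightarrow\quad f(b)\equiv f(c)\bmod M^jA.$$

*Proof.* Write $f=g/d$ with $g\in D[x_1,\dots,x_n]$ and $d\in D\setminus\{0\}$, and take $k,s$ from Lemma 2.2. Since $M^{k+j}A$ is a two-sided ideal, it contains $g(b)-g(c)$. Multiplying by $s/d$ gives $s\,(f(b)-f(c))\in M^jA$. We may cancel $s$, because $f(b)-f(c)\in A$ and $s$ is invertible modulo $M^j$. ∎

**2.4 Notation.** Let $\hat A=\varprojlim A/M^jA$, with projections $\pi_j\colon\hat A\to A/M^jA$. By definition, a point $a\in\hat A^n$ is a chain
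$$A^n=C_0\supseteq C_1\supseteq C_2\supseteq\cdots$$
in which $C_j$ is a residue class of $A^n$ modulo $M^jA$. By Lemma 2.3, for $f\in R$ there is a unique $f(a)\in\hat A$ such that, for each $j$,
$$\pi_j(f(a))=f(b)+M^jA\qquad\text{for all } b\in C_i,\text{ once $i$ is large enough.}\tag{$*$}$$
This is the extension of $f$ by continuity, as used in [6].

By $(*)$, the map $f\mapsto f(a)$ is a $D$-algebra homomorphism $R\to\hat A$. We call its image $R(a)$. For an ideal $P$ of $R(a)$, or of a larger commutative subring of $\hat A$, we put $P_a=\{f\in R\mid f(a)\in P\}$.

## 3. Primes over a maximal ideal of finite index

**3.1 Theorem** (Frisch). *Let $A$ be a torsion-free algebra over a domain $D$, finitely generated as a $D$-module, and let $M$ be a finitely generated maximal ideal of height one with $D/M$ finite.*

*An ideal of $R=\operatorname{Int}^n_D(A)$ is a prime lying over $M$ if and only if it equals $P_a$ for some $a\in\hat A^n$ and some maximal ideal $P$ of $R(a)$ lying over $M$. Every such prime is maximal and has finite index, at most $|A/MA|$.*

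*Proof.* Each such $P_a$ is the inverse image of a prime over $M$ under a $D$-algebra homomorphism, so it is a prime over $M$.

Conversely, let $Q$ be a prime of $R$ over $M$. For $C\subseteq A^n$, consider the ideal
$$J(C)=\{f\in R\mid f(C)\subseteq MA\}.$$
We construct a point $a=(C_0\supseteq C_1\supseteq\cdots)$ of $\hat A^n$ with $J(C_j)\subseteq Q$ for every $j$.

*The class $C_0=A^n$.* Choose $d\in M\setminus\{0\}$, and take $k,s$ from Lemma 2.2. If $f\in J(A^n)$, then $f^k$ has its values in $M^kA$, so $\frac sd f^k\in R$. Hence $sf^k\in dR\subseteq Q$. Since $s\notin Q$, we get $f\in Q$.

*From $C_j$ to $C_{j+1}$.* The module $M^jA/M^{j+1}A$ is finitely generated over $D/M$, hence finite. So $C_j$ is a finite union of residue classes $C$ modulo $M^{j+1}A$, and $J(C_j)$ is the intersection of the ideals $J(C)$. A prime containing a finite intersection of ideals contains one of them. Let $C_{j+1}$ be one of these classes with $J(C_{j+1})\subseteq Q$.

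*Conclusion.* If $\pi_1(f(a))=0$, then $(*)$ shows that $f\in J(C_i)\subseteq Q$ for large $i$. Thus $Q$ contains the kernel of the composite
$$R\twoheadrightarrow R(a)\xrightarrow{\ \pi_1\ }A/MA.$$
So $R/Q$ is a finite domain with at most $|A/MA|$ elements, and hence a field. Moreover, $Q$ contains the kernel of the surjection $R\to R(a)$. Its image $P$ in $R(a)$ is therefore a maximal ideal with $P_a=Q$, and $P$ lies over $M$ because $Q$ does. ∎

**3.2 Remark.** Since $M\hat A\subseteq\ker\pi_1$, the point just constructed satisfies $\{f\in R\mid f(a)\in M\hat A\}\subseteq Q$. This is the additional information in [6, Lemma 4.4].

The hypothesis $MA_M\cap A=MA$ of [6] has been omitted. It always holds, because elements of $D\setminus M$ act invertibly on $A/MA$.

The variants [6, Cor. 4.7 and Thm. 4.8] follow by lying over, as they do there.

**3.3 Corollary.** *In the setting of Theorem 3.1, choose for each $a\in\hat A^n$ a commutative ring $S_a$ with $R(a)\subseteq S_a\subseteq\hat A$. Then the primes of $R$ over $M$ are exactly the ideals $P_a$, with $a\in\hat A^n$ and $P$ a maximal ideal of $S_a$ over $M$. For commutative $A$, this applies with $S_a=\hat A$.*

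*Proof.* As before, each such $P_a$ is a prime over $M$. Given a prime $Q$ over $M$, take the point $a$ constructed above. Then $Q$ is the inverse image of a maximal ideal of $\pi_1(R(a))$. The finite commutative ring $\pi_1(S_a)$ is integral over $\pi_1(R(a))$, so it has a maximal ideal contracting to that one. Its inverse image $P$ in $S_a$ is maximal and satisfies $P_a=Q$. In particular, $P$ lies over $M$. ∎

**3.4 Remark.** The proof also applies to subsets, which were studied for $A=D$ by Cahen [1]. Let $n$ be arbitrary, let $E\subseteq A^n$ consist of tuples with pairwise commuting entries, and replace $R$ by $\{f\in K[x_1,\dots,x_n]\mid f(E)\subseteq A\}$.

Lemma 2.3 holds for $b,c\in E$ with the same proof. So $(*)$, with $b\in C_i\cap E$, defines $f(a)$ whenever every $C_i$ meets $E$, that is, for $a$ in the closure of $E$. In the proof of Theorem 3.1, replace $J(C)$ by $J(C\cap E)$. The selected classes meet $E$, since $J(\emptyset)=R\not\subseteq Q$. Thus the theorem holds with $a$ ranging over the closure of $E$ in $\hat A^n$.

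## 4. The remaining primes and the Krull dimension

In this section we assume $K\cap A=D$, as is done throughout [6]. The arguments follow [6, §5], except that the dimension theorem here also allows infinite residue fields.

**4.1 Lemma.** *Let $\mathfrak p$ be a prime of infinite index in $D$, for instance $(0)$. Then $R_{\mathfrak p}=D_{\mathfrak p}[x_1,\dots,x_n]$. Hence the primes of $R$ over $\mathfrak p$ are the contractions of the primes of $D_{\mathfrak p}[x_1,\dots,x_n]$ over $\mathfrak p$.*

*Proof.* Let $f\in R$. Choose a finite non-empty set $T\subseteq D$ of more than $\deg f$ elements, pairwise incongruent modulo $\mathfrak p$. Lagrange interpolation gives
$$f=\sum_{t\in T^n}f(t)\prod_{i=1}^n\ \prod_{u\in T\setminus\{t_i\}}\frac{x_i-u}{t_i-u}.$$
Each $f(t)$ is in $K\cap A=D$, and no denominator is in $\mathfrak p$. Thus $D[x_1,\dots,x_n]\subseteq R\subseteq D_{\mathfrak p}[x_1,\dots,x_n]$, and the claim follows by localizing. ∎

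For one-dimensional Noetherian $D$, Theorem 3.1 and Lemma 4.1 together describe every prime of $R$.

**4.2 Theorem.** *If $D$ is Noetherian of dimension one, then $\dim R=n+1$.*

*Proof.* The members of a chain of primes of $R$ lie over $(0)$ or over one fixed maximal ideal $M$. If $M$ has infinite index, the chain survives in $D_M[x_1,\dots,x_n]$, which has dimension $n+1$. If $M$ has finite index, at most one member lies over $M$, by Theorem 3.1. The others survive in $K[x_1,\dots,x_n]$, which has dimension $n$. So $\dim R\le n+1$.

For the reverse inequality, take the primes $R\cap(x_1,\dots,x_i)K[x_1,\dots,x_n]$ for $0\le i\le n$, followed by the prime $\{f\in R\mid f(0)\in M\}$ for any maximal ideal $M$. The variables and the non-zero elements of $M$ show that the inclusions are strict. ∎

## 5. Continuity for arbitrary ideals

Lemma 2.3 used height one. The general continuity theorem [6, Thm. 2.2], which extends [3, Prop. 1.4], also has a short proof. We keep the difference operator from the induction step in [6], but restrict the polynomial to a line, so that only one central variable occurs.

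**5.1 Theorem** (Frisch). *Let $A$ be any torsion-free algebra over a domain $D$, and let $I$ be any ideal of $D$. Suppose that $f$, a polynomial over $K$ in $n$ non-commuting variables, maps $A^n$ into $A$ and has total degree at most $m$, where $m\ge1$. Then, for $b,c\in A^n$,*
$$b\equiv c\bmod I^mA\quad\Longrightarrow\quad f(b)\equiv f(c)\bmod IA.$$
*Applied to the powers of $I$, this shows that $f$ is uniformly $I$-adically continuous.*

*Proof.* The difference $c-b$ is a finite sum of terms $t_1\cdots t_m v$ with $t_i\in I$ and $v\in A^n$. Adding them one at a time, we may assume that there is only one. The function $\varphi(y)=f(b+yv)-f(b)$ maps $D$ into $A$ and has the form $\sum_{i=1}^m\beta_iy^i$ with $\beta_i\in B$.

For $t\in D$, let $T_t$ act on functions $\psi\colon D\to B$ by $(T_t\psi)(y)=\psi(ty)$. These linear operators commute, and $T_{t_i}-t_i^{\,i}$ annihilates $\beta_iy^i$. Therefore
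$$(T_{t_1}-t_1)(T_{t_2}-t_2^2)\cdots(T_{t_m}-t_m^m)\,\varphi=0.$$
Expand the product and evaluate at $y=1$. One term is $\varphi(t_1\cdots t_m)=f(c)-f(b)$. Every other term is an element of $I$ times a value of $\varphi$, and so lies in $IA$. ∎

## References

[1] P.-J. Cahen, *Integer-valued polynomials on a subset*, Proc. Amer. Math. Soc. 117 (1993), 919–929.

[2] P.-J. Cahen and J.-L. Chabert, *Integer-Valued Polynomials*, Math. Surveys Monogr. 48, Amer. Math. Soc., Providence, RI, 1997.

[3] P.-J. Cahen, J.-L. Chabert and S. Frisch, *Interpolation domains*, J. Algebra 225 (2000), 794–803.

[4] J.-L. Chabert, *Les idéaux premiers de l'anneau des polynômes à valeurs entières*, J. Reine Angew. Math. 293/294 (1977), 275–283.

[5] X. Chen, *Stacked-bases properties, maximal ideals and polynomial closures of rings of integer-valued polynomials*, arXiv:2611.00906 (2026).

[6] S. Frisch, *Integer-valued polynomials on algebras*, J. Algebra 373 (2013), 414–425; corrigendum, J. Algebra 412 (2014), 282; arXiv:1210.1474.

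[7] S. Frisch, *On the spectrum of rings of functions*, J. Pure Appl. Algebra 222 (2018), 2089–2098; arXiv:1604.04866.

[8] G. Peruginelli and N. J. Werner, *Non-triviality conditions for integer-valued polynomial rings on algebras*, Monatsh. Math. 183 (2017), 177–189; arXiv:1604.06912.
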